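\documentclass[a4paper,10pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sym}{sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Rigidity of spheres in Killing submersions]{A sharp Heintze--Karcher inequality and the rigidity of spheres in Killing submersions}
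\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Killing submersion with unit Killing vector field and constant bundle curvature $\tau$, over a surface whose curvature is at least $\kappa$, where $\kappa\leq4\tau^2$. We obtain a sharp upper bound for the volume of any compact domain whose boundary has mean curvature at least $H\geq0$, for every such $H$ with $4H^2+\kappa>0$. The bound is the integral over the boundary of an explicit function of the angle with the fibres. Equality holds only for the balls enclosed by the rotational constant mean curvature spheres of $\E(\kappa,\tau)$. This is an optimal Heintze--Karcher inequality in $\Nil$, $\widetilde{\mathrm{SL}}_2(\R)$, $\h^2\times\R$ and the Berger spheres with long fibres. We also answer a question of Lerma and Manzano: minimal spheres in a simply connected Killing submersion over $\s^2$ are unique up to congruence if and only if the fibration is trivial or the total space is homogeneous.
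\end{abstract}

\maketitle

\section{Introduction}

The homogeneous spaces $\E(\kappa,\tau)$ are the Killing submersions with constant bundle curvature $\tau$ over a surface of constant curvature $\kappa$. For each $H\geq0$ with $4H^2+\kappa>0$ they contain a rotational sphere $S_H$ of constant mean curvature $H$, and much of their surface theory has grown out of attempts to characterize it. Abresch and Rosenberg~\cite{AR1,AR2} showed that $S_H$ is the only immersed sphere with mean curvature $H$. Espinar and Mira~\cite{EM} have recently proved that these spheres are the only compact weakly stable constant mean curvature surfaces in the Heisenberg space $\Nil=\E(0,\tau)$, and hence that they solve its isoperimetric problem. The Alexandrov problem asks whether they are the only compact embedded examples when $\kappa\leq0$. It is open if $\tau\neq0$, where no reflections are available (see~\cite{FM}, and also~\cite{LiuMa,RR} for Berger spheres and for the sub-Riemannian setting).

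In $\R^3$, Ros~\cite{Ros} and Montiel and Ros~\cite{MR} replaced reflections by an inequality that goes back to Heintze and Karcher~\cite{HK}. In its simplest form, it says that a compact domain $\Omega$ whose boundary $\Sigma$ has mean curvature at least $H>0$ satisfies $\Vol(\Omega)\leq\frac{1}{3H}\Area(\Sigma)$, with equality only for a round ball. Brendle~\cite{Bre} extended it to warped products, and He, Li, Ma and Ge~\cite{HLMG} to anisotropic mean curvatures. In all these results the extremal surfaces are umbilical in the relevant sense and are equidistant from each other. The spheres $S_H$ have neither property. Moreover, comparison by means of the Ricci curvature gives no bound at all if $2H^2+\kappa<2\tau^2$, which in $\Nil$ is the range $H<|\tau|$.

Our main goal is to find a sharp inequality in the whole range $4H^2+\kappa>0$. Homogeneity is not needed. Let $\pi:\E\to M$ be a Killing submersion with unit Killing vector field $\xi$ and constant bundle curvature $\tau$, and suppose that the curvature of $M$ satisfies $K_M\geq\kappa$ for some $\kappa\leq4\tau^2$. We will prove the following (see Theorem~\ref{thm:HK}):
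\begin{itemize}
\item If the boundary $\Sigma$ of a compact domain $\Omega$ has mean curvature at least $H\geq0$, and $4H^2+\kappa>0$, then
\begin{equation}\label{eqn:intro}
\Vol(\Omega)\leq\int_\Sigma\psi_H(\nu),
\end{equation}
where $\nu=\langle N,\xi\rangle$ is the angle function. The weight $\psi_H$ is the even function such that $\psi_H-\nu\psi_H'$ is the ratio of volume to area for the sphere of mean curvature $H$ in the space form of curvature $\frac\kappa4(1-\nu^2)+\tau^2\nu^2$.
\item Equality holds if and only if $\Omega$ is the ball enclosed by $S_H$ in $\E(\kappa,\tau)$.
\end{itemize}
This characterizes $S_H$ with no assumption on genus or stability, and without assuming that the mean curvature is constant. In $\Nil$ the weight is
\begin{equation}\label{eqn:psi-nil}
\psi_H(\nu)=\frac{(1+x^2)^2\arctan(x)+x^3-x}{8Hx^3},\qquad x=\frac{\tau\nu}{H},
\end{equation}
which tends to $\frac1{3H}$ as $\tau\to0$.

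The weights are introduced in Section~\ref{sec:weights}. In Section~\ref{sec:parallel} we replace equidistant surfaces by a motion whose speed depends on the angle function and on time. The time variable is the mean curvature itself: a surface with mean curvature at least $H$ is carried into surfaces with mean curvature at least $t$, for $t\geq H$, and the gain is measured by the Abresch--Rosenberg differential (see Proposition~\ref{prop:evolution}). As in~\cite{Bre}, the deficit in~\eqref{eqn:intro} is monotone along the motion. Unlike in~\cite{Bre,HLMG,MR}, monotonicity only appears after an integration by parts, so the cut locus cannot simply be discarded. Section~\ref{sec:HK} overcomes this by describing the motion as an optimal control problem and proving an entropy inequality, an idea borrowed from the theory of conservation laws.

Section~\ref{sec:minimal} deals with another rigidity property of spheres, now in arbitrary Killing submersions over $\s^2$. Minimal spheres are unique up to congruence when the fibration is trivial, by Lerma and Manzano~\cite{LM}, and when the total space is a homogeneous $3$-sphere, by Meeks, Mira, P\'erez and Ros~\cite{MMPR}. The general case was left open in~\cite{LM}. We show that uniqueness fails in every other simply connected case (see Theorem~\ref{thm:minimal}). The proof is short, and combines the stability theorem of~\cite{LM} with deep min-max results of Wang and Zhou~\cite{WZ} and of Ambrozio, Marques and Neves~\cite{AMN}.

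This work was motivated by the Alexandrov problem, which we do not solve. The Minkowski formula of $\Nil$ carries the weight $\frac{1}{8H}(3-\nu^2)$ instead of $\psi_H$, so it does not force equality in~\eqref{eqn:intro}. What we obtain is a reduction of that problem, for all $H$, to one inequality on the distribution of the angle function (see Corollary~\ref{coro:nil}).

\section{Killing submersions with constant bundle curvature}\label{sec:weights}

Until the end of Section~\ref{sec:HK}, $\pi:\E\to M$ will be a Riemannian submersion from an oriented $3$-manifold onto a surface, whose fibres are the integral curves of a unit Killing vector field $\xi$. We assume that $\overline\nabla_X\xi=\tau X\wedge\xi$ for a constant $\tau$, and we fix a constant $\kappa$ such that
\[K_M\geq\kappa,\qquad\beta:=\tau^2-\tfrac{\kappa}{4}\geq0.\]
Where $K_M=\kappa$ on an open set, $\pi$ is locally isomorphic to the fibration of $\E(\kappa,\tau)$, see~\cite{Man}. The space forms, for which $\beta=0$, are allowed.

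Let $\Sigma$ be a surface immersed in $\E$ with unit normal $N$, shape operator $A=-\overline\nabla N$ and mean curvature function $h=\frac12\operatorname{tr}A$. Write $\xi=T+\nu N$ with $T$ tangent, and $JX=N\wedge X$. Differentiating $\xi$ gives, as in~\cite{Dan},
\begin{equation}\label{eqn:T}
\nabla_XT=\nu(AX-\tau JX),\qquad X(\nu)=-\langle AX-\tau JX,T\rangle,\qquad\Div_\Sigma T=2h\nu.
\end{equation}
The Ricci curvature is $\Ric(N)=K_M(1-\nu^2)+4\tau^2\nu^2-2\tau^2$. A variation with velocity $fN$ changes $2h$ at the rate $Lf$, where $L=\Delta+|A|^2+\Ric(N)$. Since $\xi$ is Killing,
\begin{equation}\label{eqn:Lnu}
L\nu=-2\langle\nabla h,T\rangle.
\end{equation}

At a given point, choose an orthonormal basis $\{e_1,e_2=Je_1\}$ with $T=\sqrt{1-\nu^2}\,e_1$, and set
\[a=\langle Ae_1,e_1\rangle+i\bigl(\langle Ae_1,e_2\rangle+\tau\bigr),\qquad k=k(\nu)=\tfrac\kappa4+\beta\nu^2=\tau^2-\beta(1-\nu^2).\]
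We have $|A|^2=(\operatorname{Re}a)^2+(2h-\operatorname{Re}a)^2+2(\operatorname{Im}a-\tau)^2$. Together with~\eqref{eqn:T}, this yields
\begin{equation}\label{eqn:a}
\begin{aligned}
|\nabla\nu|^2&=(1-\nu^2)|a|^2,\\
|A|^2+\Ric(N)&=2|a|^2-4\operatorname{Re}\bigl((h-i\tau)a\bigr)+4(h^2+k)+(K_M-\kappa)(1-\nu^2).
\end{aligned}
\end{equation}
If $\Sigma$ has constant mean curvature $H$ in $\E(\kappa,\tau)$, the value of its Abresch--Rosenberg differential on $e_1-ie_2$ is a constant multiple of $(H+i\tau)\bar a-(H^2+k)$. It vanishes on spheres~\cite{AR2}, so $S_H$ satisfies
\begin{equation}\label{eqn:sphere}
a=\frac{H^2+k}{H^2+\tau^2}\,(H+i\tau).
\end{equation}

\subsection{The weights}
Let $I=\R$ if $\kappa>0$, and $I=(\frac12\sqrt{-\kappa},\infty)$ otherwise. For $t\in I$ and $\nu\in[-1,1]$ we have $0<t^2+k\leq t^2+\tau^2$, and we define
\[\rho(t,k)=\int_t^\infty\frac{t^2+k}{(s^2+k)^2}\,\df s.\]
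In the space form of curvature $k$, the sphere of mean curvature $s$ has area $4\pi/(s^2+k)$, and its radius decreases at the rate $1/(s^2+k)$. Hence $\rho$ is the ratio of volume to area mentioned in the introduction.

Primes will denote derivatives in $\nu$, and we write $\widehat f=f-\nu f'$. The map $f\mapsto\widehat f$ is a bijection of the space of smooth even functions on $[-1,1]$, because its kernel consists of odd functions and $\widehat f=g$ is solved by
\[f(\nu)=g(0)-\nu\int_0^\nu\frac{g(r)-g(0)}{r^2}\,\df r.\]

\begin{definition}\label{def:weights}
For $t\in I$, let $v=v_t(\nu)$ and $\psi=\psi_t(\nu)$ be the even functions given by
\[\widehat v=\frac{1}{t^2+k(\nu)},\qquad\widehat\psi=\rho\bigl(t,k(\nu)\bigr).\]
Let $y$ be the odd function with $y'=v'\psi'$, and let $\varphi=v\psi-\nu y$.
\end{definition}

These functions are smooth in $(t,\nu)$. If $\kappa=0$, an integration gives~\eqref{eqn:psi-nil}.

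\begin{lemma}\label{lemma:weights}
The functions $v$, $\psi$ and $\varphi$ are positive and convex in $\nu$, and
\begin{equation}\label{eqn:psi-t}
\partial_t\psi=2t\varphi-v.
\end{equation}
\end{lemma}

\begin{proof}
From the definitions we get
\[\widehat\varphi=v\psi-\nu v'\psi-\nu v\psi'+\nu^2v'\psi'=\widehat v\,\widehat\psi,\qquad\partial_t\rho=\frac{2t\rho-1}{t^2+k}.\]
Thus the two sides of~\eqref{eqn:psi-t} are even functions with the same transform, so they agree.

Next, $2t\rho<(t^2+k)\int_t^\infty2s(s^2+k)^{-2}\df s=1$. Differentiating the equation for $\rho$ with respect to $k$, we find
\[\partial_t\left(\frac{\partial_k\rho}{t^2+k}\right)=\frac{1-2t\rho}{(t^2+k)^3}>0.\]
The expression in brackets tends to $0$ as $t\to\infty$, whence $\partial_k\rho<0$. Since $\beta\geq0$, the function $\widehat f$ is positive and non-increasing in $|\nu|$ for each $f\in\{v,\psi,\varphi\}$. Therefore $f''=-(\widehat f\,)'/\nu\geq0$ and $f\geq f(0)=\widehat f(0)>0$.
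\end{proof}

\subsection{Homogeneous extensions}
Given a non-zero vector $q\in T\E$, put $N=q/|q|$, $\nu=\langle N,\xi\rangle$ and $T=\xi-\nu N$, and let $\Pi$ be the orthogonal projection onto $q^\bot$. We define
\[V_t(q)=|q|\,v_t(\nu),\qquad\Psi_t(q)=|q|\,\psi_t(\nu),\qquad\Phi_t(q)=\varphi_t(\nu)\,q+y_t(\nu)\,|q|\,\xi,\]
and extend them by zero to $q=0$. The letter $D$ will denote differentiation with respect to $q$ within a tangent space.

\begin{lemma}\label{lemma:extensions}
The functions $V_t$ and $\Psi_t$ are norms on each tangent space. For $q\neq0$,
\begin{equation}\label{eqn:DPhi}
DV=vN+v'T,\qquad D\Psi=\psi N+\psi'T,\qquad\sym D\Phi=\sym(D\Psi\otimes DV)+\varphi\,\Pi.
\end{equation}
\end{lemma}

\begin{proof}
The gradients follow from $D\nu=T/|q|$. Differentiating once more gives $|q|D^2V=\widehat v\,\Pi+v''\,T\otimes T$, which is positive semidefinite by Lemma~\ref{lemma:weights}. The same holds for $\Psi$, so both are norms. Finally,
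\[D\Phi=\varphi\,\mathrm{Id}+\varphi'\,N\otimes T+(T+\nu N)\otimes(yN+y'T).\]
The last identity in~\eqref{eqn:DPhi} now follows from $\varphi+\nu y=v\psi$, from its derivative $\varphi'+y+\nu y'=v'\psi+v\psi'$, and from $y'=v'\psi'$.
\end{proof}

We will also use the following chain rule. Let $X(q)=fq+g\xi$, where $f$ and $g$ are functions of $|q|$ and $z=\langle q,\xi\rangle$. For a smooth function $w$ on $\E$,
\begin{equation}\label{eqn:chain}
\Div\bigl(X(\overline\nabla w)\bigr)=\langle\sym DX,\Hess w\rangle.
\end{equation}
Indeed, the terms in which $\xi$ is differentiated add up to $f_z\langle q,\overline\nabla_q\xi\rangle+g_z\langle q,\overline\nabla_\xi\xi\rangle+g\Div\xi$, and each of them vanishes because $\xi$ is a unit Killing vector field.

\section{Parallel surfaces}\label{sec:parallel}

\begin{definition}
A family of immersed surfaces $\Sigma_t$, with $t$ in a subinterval of $I$, is called \emph{parallel} if its points move with velocity $DV_t(N)=vN+v'T$.
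\end{definition}

Parallel families are obtained, forwards or backwards in time, by the method of characteristics. Identify $T\E$ with $T^*\E$ and consider the Hamiltonian flow of $V_t$ outside the zero section. As $V_t$ is homogeneous of degree one, this flow preserves the tautological $1$-form. It therefore carries the unit normal lift of a surface into Legendrian surfaces immersed in the unit tangent bundle. Their projections form a parallel family wherever they are immersed, and then we say that the corresponding trajectory is \emph{regular}. Since the lifts are always immersed, a trajectory can only stop being regular when $|A|$ blows up.

\begin{proposition}[Evolution of the mean curvature]\label{prop:evolution}
Along a regular trajectory $\nu$ is constant, and
\begin{equation}\label{eqn:evolution}
\frac{\df h}{\df t}=1+c\,(h^2-t^2)+\frac{t^2+\tau^2}{(t^2+k)^2}\left|a-\frac{t^2+k}{t^2+\tau^2}(h+i\tau)\right|^2+\frac{(K_M-\kappa)(1-\nu^2)}{2(t^2+k)},
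\end{equation}
where $c=\frac{2}{t^2+k}-\frac{1}{t^2+\tau^2}\geq\frac{1}{t^2+\tau^2}$.
\end{proposition}

\begin{proof}
The normal part of the velocity changes $\nu$ at the rate $-\langle\nabla v,T\rangle+v\langle N,\overline\nabla_N\xi\rangle=-v'\langle\nabla\nu,T\rangle$, and the tangential part at the rate $v'\langle\nabla\nu,T\rangle$. Hence $\nu$ is constant. Using~\eqref{eqn:Lnu},
\[2\frac{\df h}{\df t}=L\bigl(v(\nu)\bigr)+2v'\langle\nabla h,T\rangle=v''|\nabla\nu|^2+\widehat v\,\bigl(|A|^2+\Ric(N)\bigr).\]
Here $\widehat v=(t^2+k)^{-1}$ and $v''=2\beta(t^2+k)^{-2}$. Since $\beta(1-\nu^2)+t^2+k=t^2+\tau^2$, Equation~\eqref{eqn:a} gives
\[\frac{\df h}{\df t}=\frac{t^2+\tau^2}{(t^2+k)^2}|a|^2-\frac{2\operatorname{Re}((h-i\tau)a)}{t^2+k}+\frac{2(h^2+k)}{t^2+k}+\frac{(K_M-\kappa)(1-\nu^2)}{2(t^2+k)}.\]
Completing the square leaves the term $\frac{2(h^2+k)}{t^2+k}-\frac{h^2+\tau^2}{t^2+\tau^2}=1+c\,(h^2-t^2)$.
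\end{proof}

\begin{lemma}\label{lemma:ode}
Consider a trajectory which is regular on $[t_0,t_1]\subset I$.
\begin{enumerate}[label=(\alph*)]
\item We have $h(t_1)-t_1\geq(h(t_0)-t_0)\exp\bigl(\int_{t_0}^{t_1}2tc\,\df t\bigr)$. In particular, the inequality $h\geq t$ is preserved forwards in time.
\item If $h(t_0)\geq H_1>t_0$, then $t_1$ is less than a constant $t_*$ that depends only on $t_0$, $H_1$, $\kappa$ and $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eqn:evolution}, the function $z=h-t$ satisfies $\dot z\geq cz(z+2t)\geq2tcz$, which gives (a).

For (b), let $t_2=\max\{t_0,1\}$ and assume $t_1>t_2$. By (a) we have $h>t$ throughout, and $h(t_2)\geq t_2+\delta$ for some $\delta>0$ that depends only on the stated data. Hence $\dot h\geq\frac{h^2+\tau^2}{t^2+\tau^2}$ on $[t_2,t_1]$. If $G(r)=\int_r^\infty(s^2+\tau^2)^{-1}\df s$, this says that $G(t)-G(h(t))$ is non-decreasing. Therefore $G(t_1)>G(t_2)-G(t_2+\delta)>0$, which bounds $t_1$.
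\end{proof}

By a \emph{domain} we mean a compact connected $3$-manifold $\Omega$ with non-empty smooth boundary $\Sigma$, immersed in $\E$ and endowed with the pulled back structure. The boundary may be disconnected, and Alexandrov embedded surfaces are included. The normal $N$ will always point inwards. For $t\in I$, the \emph{deficit} of $\Omega$ is
\[\mathcal D_t(\Omega)=\int_\Sigma\psi_t(\nu)-\Vol(\Omega).\]

\begin{proposition}\label{prop:monotone}
If the boundaries $\Sigma_t$ of the domains $\Omega_t$ form a parallel family, then
\[\frac{\df}{\df t}\mathcal D_t(\Omega_t)=-2\int_{\Sigma_t}(h-t)\,\varphi.\]
\end{proposition}

\begin{proof}
As $\nu$ is constant along trajectories, the derivative is
\[\int_{\Sigma_t}\bigl(\partial_t\psi-2hv\psi+\psi\Div_\Sigma(v'T)+v\bigr).\]
Two integrations by parts and~\eqref{eqn:T} give $\int\psi\Div_\Sigma(v'T)=-\int\langle\nabla y,T\rangle=\int2h\nu y$. The derivative thus equals $\int(\partial_t\psi-2h\varphi+v)$, and~\eqref{eqn:psi-t} finishes the proof.
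\end{proof}

\begin{example}[Rotational spheres]\label{ex:spheres}
Place the spheres $S_t\subset\E(\kappa,\tau)$, for $t\in I$ with $t\geq0$, concentrically. They are then invariant under the rotations about one fibre and under a half-turn that reverses this fibre. They depend smoothly on $t$ and shrink to their centre as $t\to\infty$ (see~\cite{Tom,Tor}, and~\cite{FMM} for a study of this family in $\Nil$).

The normal speed $f$ of the family satisfies $Lf=2$. By~\eqref{eqn:sphere} and the proof of Proposition~\ref{prop:evolution}, also $Lv=2$. A rotationally invariant function in the kernel of $L$ is determined by its value at a pole, so $f-v$ is a multiple of $\nu$. The half-turn preserves $f-v$ and changes the sign of $\nu$, whence $f=v$. After a reparametrization, the spheres therefore form a parallel family.

Let $B_H$ be the ball swept out by the spheres $S_t$, $t\geq H$, together with their centre. Proposition~\ref{prop:monotone} shows that $\mathcal D_t(B_t)$ is constant. It tends to $0$ as $t\to\infty$, so $\mathcal D_H(B_H)=0$.
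\end{example}

\section{The Heintze--Karcher inequality}\label{sec:HK}

Let $\Omega$ be a domain whose boundary satisfies $h\geq H$ for some $H\in I$. The parallel family issuing from $\Sigma$ develops singularities in general, and our first task is to continue it past them.

\subsection{A weak parallel family}
Fix $t_0\in I$ and $H_1$ with $t_0<H_1<H$, and let $d$ be the distance to $\Sigma$ in $\Omega$. Take $\varepsilon>0$ so small that $d$ is smooth on $\{d\leq3\varepsilon\}$ and its level surfaces there have mean curvature at least $H_1$. Let $u_0=\eta(d)$, where $\eta$ is smooth, $\eta=0$ on $[0,\varepsilon]$, $\eta=1$ on $[2\varepsilon,\infty)$, and $\eta$ has positive derivative on $(\varepsilon,2\varepsilon)$.

A tangent vector $Z$ is \emph{admissible} at time $t$ if $\langle Z,q\rangle\leq V_t(q)$ for all $q$. Admissible vectors form a compact convex neighbourhood of the origin, which is invariant under rotations about $\xi$. For $q\neq0$, the only one with $\langle Z,q\rangle=V_t(q)$ is $DV_t(q)$. A Lipschitz curve in $\Omega$ is admissible if its velocity is admissible at almost every time. For instance, so are the trajectories of a parallel family. We define, for $t\geq t_0$,
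\[u(t,x)=\min\bigl\{u_0(\gamma(t_0)):\ \gamma:[t_0,t]\to\Omega\text{ is admissible},\ \gamma(t)=x\bigr\}.\]
The minimum exists by the Arzel\`a--Ascoli theorem, and a curve attaining it will be called \emph{optimal}. Concatenating curves shows that $u(s,\gamma(s))$ is non-increasing if $\gamma$ is admissible, and constant if $\gamma$ is optimal. In particular $0\leq u\leq u_0$, so $u$ vanishes near $\Sigma$.

\begin{lemma}\label{lemma:barrier}
For each $(t,x)$ there are an optimal curve $\gamma$ and diffeomorphisms $g_s$ of $\Omega$, $s\in[t_0,t]$, with $g_{t_0}=\mathrm{id}$ and
\[u(s,\cdot)\leq u_0\circ g_s^{-1},\qquad\text{with equality at }\gamma(s).\]
The maps $g_s^{-1}$ depend continuously on $s$ in the $\mathcal C^2$ topology, and they are bounded in $\mathcal C^2$ in terms of an upper bound for $t$, independently of $x$.
\end{lemma}

\begin{proof}
If $d(x)\leq\varepsilon$, take $\gamma$ constant and $g_s=\mathrm{id}$. Otherwise there is an optimal curve contained in $\{d\geq\varepsilon\}$, since a curve that meets $\{d=\varepsilon\}$ may be made constant up to the last time it does so.

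By means of a partition of unity, choose finitely many horizontal vector fields $W_j$ such that $\sum W_j\otimes W_j$ is the orthogonal projection onto $\xi^\bot$. Choose also a smooth function $0\leq\chi\leq1$ that vanishes near $\Sigma$ and equals $1$ on $\{d\geq\varepsilon\}$. Put $c_0(s)=\langle\dot\gamma(s),\xi\rangle$ and $c_j(s)=\langle\dot\gamma(s),W_j\rangle$, and consider
\[Z_s=\chi\Bigl(c_0(s)\,\xi+\sum\nolimits_jc_j(s)\,W_j\Bigr).\]
At every point $|\sum c_jW_j|^2\leq\sum c_j^2$, and this sum is the squared length of the horizontal part of $\dot\gamma(s)$. By convexity and rotational invariance, $Z_s$ is admissible everywhere. Moreover, $\gamma$ is one of its integral curves. The field $Z_s$ is measurable in $s$ and has uniformly bounded spatial derivatives of each order, so its flow $g_s$ has the required properties.
\end{proof}

Thus $u(t,\cdot)$ is touched from above at every point by functions that are uniformly bounded in $\mathcal C^2$. It follows that $u(t,\cdot)$ is Lipschitz and semiconcave, locally uniformly in $t$. By dynamic programming, $u$ is also locally Lipschitz in $t$, and
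\begin{equation}\label{eqn:HJ}
\partial_tu+V_t(\overline\nabla u)=0
\end{equation}
at its points of differentiability. We will use the following standard facts on semiconcave functions (see~\cite{CS,EG}). They have a second-order Taylor expansion almost everywhere. The resulting Hessian is locally integrable, it is the almost everywhere limit of the Hessians of the mollifications, and it vanishes almost everywhere on the set where the gradient vanishes.

\begin{lemma}\label{lemma:level}
Suppose that $t>t_0$, that $0<u(t,x)<1$, and that $u(t,\cdot)$ has a second-order Taylor expansion at $x$. Then $\overline\nabla u\neq0$ at $x$, and
\[h_u:=-\frac{\langle\Pi,\Hess u\rangle}{2|\overline\nabla u|}\geq t,\]
where $\Pi$ is the projection onto $(\overline\nabla u)^\bot$. Moreover, $t<t_*$, where $t_*$ is given by Lemma~\ref{lemma:ode}. Consequently, $u(t,\cdot)\equiv0$ for $t\geq t_*$.
\end{lemma}

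\begin{proof}
Let $\ell=u(t,x)$ and take $\gamma$ and $g_s$ as in Lemma~\ref{lemma:barrier}. Since $\ell$ is a regular value of $u_0$, the regions $R_s=g_s(\{u_0\geq\ell\})$ have smooth boundaries with uniformly bounded curvature, and $\gamma(s)\in\partial R_s$. At $x$, the gradient of $u(t,\cdot)$ equals that of $u_0\circ g_t^{-1}$, so it is a non-zero inner normal to $R_t$.

Given $\delta>0$, choose a smooth function $w\leq u(t,\cdot)$ near $x$, with the same value and gradient at $x$, and with $\Hess w=\Hess u-\delta\,\mathrm{Id}$ at $x$. The surface $\Gamma_t=\{w=\ell\}$, oriented by $\overline\nabla w$, has mean curvature $h_u+\delta/|\overline\nabla u|$ at $x$. Let $\Gamma_s$ be the parallel family through a small neighbourhood of $x$ in $\Gamma_t$. Its trajectories are admissible, so
\begin{equation}\label{eqn:inside}
\Gamma_s\subset\{u(s,\cdot)\geq\ell\}\subset R_s\qquad\text{for }s\leq t.
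\end{equation}
Let $\mathcal S$ be the set of $s\in[t_0,t]$ such that the trajectory of $x$ is regular and coincides with $\gamma$ on $[s,t]$. We will show that $\mathcal S=[t_0,t]$.

\textbf{$\mathcal S$ is closed.} For $s\in\mathcal S$, Equation~\eqref{eqn:inside} says that $\Gamma_s$ touches $\partial R_s$ from inside at $\gamma(s)$. Their normals agree there, by continuity in $s$. Hence the shape operator of $\Gamma_s$ at $\gamma(s)$ is uniformly bounded from below. Its trace is uniformly bounded from above, by Lemma~\ref{lemma:ode}(a) applied on $[s,t]$. Thus $|A|$ is bounded, and the trajectory is still regular at $\inf\mathcal S$.

\textbf{$\mathcal S$ is open.} Let $s_0\in\mathcal S$ with $s_0>t_0$. As the normal speed $v$ is positive, near $\gamma(s_0)$ we have $\Gamma_s=\{\sigma=s\}$ for a smooth function $\sigma$ with $V_\sigma(\overline\nabla\sigma)=1$. For $z$ near $\gamma(s_0)$,
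\begin{equation}\label{eqn:sigma}
u\bigl(\min\{\sigma(z),t\},z\bigr)\geq\ell.
\end{equation}
This follows from~\eqref{eqn:inside} if $\sigma(z)\leq t$, and from $w(z)>\ell$ otherwise.

The function $f(s)=\sigma(\gamma(s))-s$ vanishes at $s_0$, and it satisfies $\dot f\leq V_s(\overline\nabla\sigma)-V_\sigma(\overline\nabla\sigma)\leq C|f|$ almost everywhere. By Gronwall's lemma, $f(s)\geq0$ for $s<s_0$ close to $s_0$. Suppose that $f(s)>0$. Then~\eqref{eqn:sigma} gives $u(s',\gamma(s))\geq\ell$ for some $s'>s$. However, there are points outside $R_s$ arbitrarily close to $\gamma(s)$. At such points $u(s,\cdot)<\ell$, and they can be joined to $\gamma(s)$ by an admissible curve on $[s,s']$, which is a contradiction. Therefore $f\equiv0$, so $\langle\dot\gamma,\overline\nabla\sigma\rangle=1=V_s(\overline\nabla\sigma)$. This forces $\dot\gamma=DV_s(\overline\nabla\sigma)$, which is the equation of the trajectories.

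We conclude that $t_0\in\mathcal S$. The surface $\Gamma_{t_0}$ touches the boundary of $\{u_0\geq\ell\}$ from inside at $\gamma(t_0)$, so its mean curvature there is at least $H_1$. Lemma~\ref{lemma:ode} gives $t<t_*$ and $h_u+\delta/|\overline\nabla u|\geq t$, and we let $\delta\to0$.

Finally, if $t\geq t_*$, the open set $\{0<u(t,\cdot)<1\}$ has measure zero, so it is empty. As $\Omega$ is connected and $u$ vanishes near $\Sigma$, we get $u(t,\cdot)\equiv0$.
\end{proof}

\subsection{Monotonicity across the singularities}
The next lemma is the weak form of Proposition~\ref{prop:monotone}. The convexity of $V$ and $\Psi$ gives the singular set the favourable sign.

\begin{lemma}[Entropy inequality]\label{lemma:entropy}
In the sense of distributions on $(t_0,\infty)\times\operatorname{int}\Omega$,
\[\partial_t\bigl(\Psi_t(\overline\nabla u)-u\bigr)+\Div\bigl(\Phi_t(\overline\nabla u)\bigr)\leq0.\]
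\end{lemma}

\begin{proof}
The statement is local, so we work in a chart and on a bounded time interval. For $r\in\R$ and $q\neq0$, consider
\[X(r,q)=\Phi(q)-\bigl(r+V(q)\bigr)D\Psi(q).\]
By Lemma~\ref{lemma:extensions},
\[P(r,q):=\sym DX=\varphi\,\Pi-\bigl(r+V(q)\bigr)D^2\Psi(q),\]
and this is positive semidefinite whenever $r+V(q)\leq0$. The field $X$ is locally bounded and $DX=O(1/|q|)$ near $q=0$, so $DX$ is also its weak derivative.

Choose $\Lambda$ such that $V$ is $(\Lambda-1)$-Lipschitz in $q$. Let $\omega_\delta$ be a radial mollifier supported in the ball of radius $\delta$ of each tangent space, and set
\[\Psi^\delta=\omega_\delta*\Psi,\qquad X^\delta(r,\cdot)=\omega_\delta*X(r-\Lambda\delta,\cdot),\qquad P^\delta=\sym DX^\delta.\]
These maps are smooth, $\partial_rX^\delta=-D\Psi^\delta$, and $P^\delta(r,q)\geq0$ whenever $r+V(q)\leq\delta$. The map $X^\delta$ commutes with the orthogonal transformations that fix $\xi$. It thus has the form required in~\eqref{eqn:chain} at non-vertical vectors, and by continuity~\eqref{eqn:chain} holds for it everywhere.

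Let $w_j$ be mollifications of $u$ in the spatial coordinates. The terms containing $\overline\nabla\partial_tw_j$ cancel, and we obtain
\begin{equation}\label{eqn:mollified}
\partial_t\bigl(\Psi^\delta(\overline\nabla w_j)\bigr)+\Div\bigl(X^\delta(\partial_tw_j,\overline\nabla w_j)\bigr)=(\partial_t\Psi^\delta)(\overline\nabla w_j)+\langle P^\delta,\Hess w_j\rangle.
\end{equation}
In the chart, $V$ is a convex function of the differential and a Lipschitz function of the point. Hence~\eqref{eqn:HJ} and Jensen's inequality give $\partial_tw_j+V(\overline\nabla w_j)\leq\delta$ for $j$ large, so $P^\delta\geq0$ in~\eqref{eqn:mollified}. Semiconcavity gives $\Hess w_j\leq C\,\mathrm{Id}$, and therefore the last term of~\eqref{eqn:mollified} is bounded from above independently of $j$. By Fatou's lemma,
\begin{equation}\label{eqn:fatou}
\partial_t\bigl(\Psi^\delta(\overline\nabla u)\bigr)+\Div\bigl(X^\delta(\partial_tu,\overline\nabla u)\bigr)\leq(\partial_t\Psi^\delta)(\overline\nabla u)+\langle P^\delta(\partial_tu,\overline\nabla u),\Hess u\rangle,
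\end{equation}
where $\Hess u$ is the pointwise Hessian.

We now let $\delta\to0$. For $r=-V(q)$ and $|p-q|\leq\delta$ we have $|r-\Lambda\delta+V(p)|\leq2\Lambda\delta$, while $\omega_\delta*|D^2\Psi|\leq C/\delta$. Hence $P^\delta(-V(q),q)$ is bounded independently of $\delta$, and it converges to $\varphi\,\Pi$ if $q\neq0$. Likewise $X^\delta(-V(q),q)\to\Phi(q)$. By~\eqref{eqn:HJ} and dominated convergence, we can pass to the limit in~\eqref{eqn:fatou}.

Adding $-\partial_tu=V(\overline\nabla u)$, we find that the distribution in the statement is bounded from above by a function. This function vanishes almost everywhere on $\{\overline\nabla u=0\}$. By~\eqref{eqn:psi-t}, elsewhere it equals
\[|\overline\nabla u|\,(\partial_t\psi+v-2h_u\varphi)=-2\,|\overline\nabla u|\,(h_u-t)\,\varphi.\]
At a point where $\overline\nabla u\neq0$ we have $0<u<1$, so this is non-positive almost everywhere by Lemma~\ref{lemma:level}.
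\end{proof}

\subsection{The inequality and its consequences}

\begin{theorem}[Heintze--Karcher inequality]\label{thm:HK}
Let $\pi:\E\to M$ be a Killing submersion with unit Killing vector field and constant bundle curvature $\tau$, and suppose that $K_M\geq\kappa$ for some constant $\kappa\leq4\tau^2$. Let $\Omega$ be a domain whose boundary $\Sigma$ has mean curvature at least $H$, where $H\geq0$ and $4H^2+\kappa>0$. Then
\[\Vol(\Omega)\leq\int_\Sigma\psi_H(\nu).\]
Equality holds if and only if there is an isometry, preserving the vertical direction, from $\Omega$ onto the ball $B_H$ enclosed by the rotational sphere of mean curvature $H$ in $\E(\kappa,\tau)$.
\end{theorem}

\begin{proof}
\textbf{The inequality.} With $u$ as above, consider $F(t)=\int_\Omega(\Psi_t(\overline\nabla u)-u)$. This function is continuous on $[t_0,\infty)$, because uniform convergence of uniformly semiconcave functions implies almost everywhere convergence of their gradients. Since $u$ vanishes near $\Sigma$, Lemma~\ref{lemma:entropy} shows that $F$ is non-increasing, and $F(t_*)=0$ by Lemma~\ref{lemma:level}. Hence $F(t_0)\geq0$. By the coarea formula, $F(t_0)$ is an average of the deficits $\mathcal D_{t_0}(\{d\geq r\})$ over $r\in(\varepsilon,2\varepsilon)$. Letting $\varepsilon\to0$ and then $t_0\to H$, we get $\mathcal D_H(\Omega)\geq0$.

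\textbf{The equality case.} The ball $B_H$ has zero deficit by Example~\ref{ex:spheres}. Conversely, suppose that $\mathcal D_H(\Omega)=0$. Let $\Sigma_t$ be the parallel family with $\Sigma_H=\Sigma$, and let $[H,t_1)$ be the maximal interval on which it consists of surfaces embedded in $\Omega$. These surfaces bound nested domains $\Omega_t$, and they satisfy $h\geq t$ by Lemma~\ref{lemma:ode}. The deficit $\mathcal D_t(\Omega_t)$ is non-negative by the first part, and non-increasing by Proposition~\ref{prop:monotone}. It therefore vanishes identically, and $h\equiv t$ on $\Sigma_t$. Equation~\eqref{eqn:evolution} then gives
\begin{equation}\label{eqn:rigid}
a=\frac{t^2+k}{t^2+\tau^2}\,(t+i\tau),\qquad(K_M-\kappa)(1-\nu^2)=0\qquad\text{on }\Sigma_t.
\end{equation}

In particular, $A$ stays bounded in finite time. If $t_1$ were finite, $\Sigma_{t_1}$ would be immersed and two of its sheets would meet. The regions previously swept out by these sheets are disjoint. Hence the sheets would be tangent with opposite normals, each lying on the side of the other to which its normal points. Their mean curvatures would have non-positive sum, whereas this sum is $2t_1>0$. Thus $t_1=\infty$.

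At a zero of $T$, Equation~\eqref{eqn:rigid} says that $A=t\,\mathrm{Id}$, so $\det(\nabla T)=t^2+\tau^2>0$ by~\eqref{eqn:T}. The zeros of $T$ are therefore isolated and have index $1$. Each component of $\Sigma_t$ contains at least one, since $\nabla\nu\neq0$ elsewhere by~\eqref{eqn:a} and~\eqref{eqn:rigid}. It follows that every component $\Sigma^0$ of $\Sigma$ is a sphere, and that $K_M=\kappa$ on the region $U\cong\Sigma^0\times[H,\infty)$ that it sweeps out.

As $U$ is simply connected, it admits a locally isometric immersion into $\E(\kappa,\tau)$ that preserves the vertical direction. The image of $\Sigma^0$ is congruent to $S_H$ by~\cite{AR1,AR2} (by Hopf's theorem if $\beta=0$), and its parallel family is the one in Example~\ref{ex:spheres}. Hence $U$ is isometric to $B_H$ minus its centre. The inverse isometry extends continuously to an injective map $B_H\to\Omega$. Its image is closed, and it is open by invariance of domain, so it is all of $\Omega$.
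\end{proof}

If $\kappa>0$, the theorem applies to both sides of a minimal surface, whatever the sign of the Ricci curvature.

\begin{corollary}
Under the hypotheses on $\pi$ of Theorem~\ref{thm:HK}, assume that $\kappa>0$ and $\E$ is compact and connected. If a connected compact embedded minimal surface $\Sigma$ separates $\E$, then
\[\Vol(\E)\leq\frac{\pi}{\kappa}\int_\Sigma\sqrt{\kappa+(4\tau^2-\kappa)\nu^2}.\]
Equality holds if and only if $\E$ is the Berger sphere $\E(\kappa,\tau)$ and $\Sigma$ is its minimal sphere.
\end{corollary}

\begin{proof}
We have $\rho(0,k)=\pi/(4\sqrt k)$, so $\psi_0=\pi\sqrt k/\kappa$. It suffices to add the inequalities for the two sides of $\Sigma$. In the case of equality, $K_M\equiv\kappa$ and $\E$ is the union of two balls along a sphere, so it is simply connected.
\end{proof}

Our last consequence concerns the Alexandrov problem.

\begin{corollary}\label{coro:nil}
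Let $\Sigma$ be a compact Alexandrov embedded surface with constant mean curvature $H>0$ in $\Nil$, and let $\Theta(\nu)=8H\psi_H(\nu)-3+\nu^2$, where $\psi_H$ is given by~\eqref{eqn:psi-nil}. Then $\int_\Sigma\Theta(\nu)\geq0$, with equality if and only if $\Sigma$ is congruent to $S_H$. In particular, $\Sigma$ is congruent to $S_H$ if, for every $r\in(0,1)$, the proportion of the area where $|\nu|>r$ is no larger on $\Sigma$ than on $S_H$.
\end{corollary}

\begin{proof}
In the model $\df x^2+\df y^2+(\df z+\tau(y\,\df x-x\,\df y))^2$, the field $Y=x\partial_x+y\partial_y+2z\partial_z$ satisfies $\sym\overline\nabla Y=\mathrm{Id}+\xi\otimes\xi$. The divergence theorem, on $\Sigma$ and on the domain $\Omega$ that it bounds, gives
\[\int_\Sigma(3-\nu^2)=-2H\int_\Sigma\langle Y,N\rangle=8H\Vol(\Omega).\]
Hence $\int_\Sigma\Theta(\nu)=8H\,\mathcal D_H(\Omega)$, and Theorem~\ref{thm:HK} applies. For the last assertion, $\Theta$ is increasing in $|\nu|$ by Lemma~\ref{lemma:weights}, and it has mean value zero on $S_H$.
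\end{proof}

\section{Uniqueness of minimal spheres}\label{sec:minimal}

In this section the Killing vector field $\xi$ has arbitrary length $\mu>0$, and the bundle curvature $\tau$ is an arbitrary function. Suppose that $M$ is a topological sphere and $\E$ is simply connected. By~\cite[Theorem~2.9]{LM}, the submersion is topologically $\s^2\times\R\to\s^2$ if $\int_M\frac\tau\mu=0$, and it is the Hopf fibration otherwise.

We will use the four Simon--Smith widths $0<\sigma_1\leq\sigma_2\leq\sigma_3\leq\sigma_4$ of a Riemannian $3$-sphere. They are the min-max values of the area over sweepouts by $2$-spheres with one to four parameters. We need two facts about them.
\begin{itemize}
\item Each $\sigma_i$ equals $\sum_jm_j\Area(\Gamma_j)$, where the $\Gamma_j$ are pairwise disjoint embedded minimal spheres and the $m_j$ are positive integers. Moreover, $m_j=1$ unless $\Gamma_j$ is stable (Wang and Zhou~\cite{WZ}).
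\item If the four widths coincide, then the metric is Zoll. In particular, every tangent $2$-plane is tangent to an embedded minimal sphere (Ambrozio, Marques and Neves~\cite{AMN}).
\end{itemize}

\begin{theorem}\label{thm:minimal}
Let $\pi:\E\to M$ be a Killing submersion over a topological sphere, with $\E$ simply connected. The following assertions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item All minimal spheres immersed in $\E$ are congruent.
\item All minimal spheres embedded in $\E$ are congruent.
\item Either $\int_M\frac\tau\mu=0$ or $\E$ is a homogeneous $3$-sphere.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (iii) implies (i) by~\cite[Theorem~3.6]{LM} and~\cite{MMPR}, and (i) trivially implies (ii). Assume that (ii) holds and $\int_M\frac\tau\mu\neq0$, so that $\E$ is diffeomorphic to $\s^3$.

By~\cite[Theorem~4.2]{LM}, every compact orientable stable minimal surface in $\E$ is a vertical torus. In particular there are no stable minimal spheres. There are no two disjoint embedded minimal spheres either. Indeed, they would bound a region diffeomorphic to $\s^2\times[0,1]$, and minimizing area in the isotopy class of a slice would produce a stable minimal sphere~\cite{MSY}. Each width is therefore the area of a single embedded minimal sphere. By (ii) the four widths coincide, so the metric is Zoll.

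Let $G$ be the isometry group of $\E$ and $\Sigma$ an embedded minimal sphere. By (ii) again, the smooth map $(g,p)\mapsto g_*(T_p\Sigma)$ sends $G\times\Sigma$ onto the $5$-dimensional manifold of tangent planes. Sard's theorem gives $\dim G\geq3$.

Suppose that the identity component of $G$ is not transitive. This compact group acts effectively on a principal orbit, which has dimension at most $2$. Such an orbit must then be a round sphere or a projective plane. The field $\xi$ is tangent to it and has no zeros, which is impossible. Hence $\E$ is homogeneous.
\end{proof}

For instance, on the ellipsoid $|z_1|^2+\lambda|z_2|^2=1$ of $\mathbb C^2$, with $0<\lambda\neq1$, the field $(iz_1,iz_2)$ defines a Killing submersion. The totally geodesic spheres $\operatorname{Im}z_1=0$ and $\operatorname{Im}z_2=0$ are a prolate and an oblate spheroid, so they are not congruent. Theorem~\ref{thm:minimal} says that such a pair of minimal spheres exists in every non-homogeneous Killing submersion with total space $\s^3$.

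\end{document}
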